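\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
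\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}

\title{Jordan rigidity of $C^*$-algebras and JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a Jordan ring \emph{rigid} if every product-preserving map from it into a $2$-torsion-free Jordan ring becomes additive once its value at zero is subtracted. Gogi\'c, Kazalicki and Toma\v{s}evi\'c showed that full matrix algebras of order at least two are rigid. We prove that a unital $C^*$-algebra, JB-algebra or JB$^*$-algebra is rigid if and only if it has no characters. No projections are needed, and the map is not assumed to be injective, surjective or continuous. When characters are present, every product-preserving map is still affine on each coset of a dense ideal of their common kernel. As an application we settle the additivity problem posed by Hakeda and Sait\^o in 1986: all Jordan multiplicative bijections defined on a unital $C^*$-algebra are additive precisely when the algebra has no nonzero commutative ideal. We also obtain automatic real-linearity and continuity for maps into operator algebras.
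\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan ring} is a commutative, possibly nonassociative, ring whose product $\circ$ satisfies $x^2\circ(x\circ y)=x\circ(x^2\circ y)$. It is \emph{$2$-torsion-free} if multiplication by $2$ is injective. Every associative algebra $A$ over $\ZZ[1/2]$ yields a Jordan ring $A^+$, with product $x\circ y:=(xy+yx)/2$. A map $\phi$ between Jordan rings is \emph{Jordan multiplicative} if
\[
\phi(x\circ y)=\phi(x)\circ\phi(y)
\]
for all $x,y$, and it is a \emph{Jordan ring homomorphism} if it is also additive.

The structure of Jordan homomorphisms has been studied since the work of Jacobson--Rickart and Herstein \cite{JacobsonRickart,Herstein} for rings, and of Kadison \cite{Kadison} for operator algebras. It is natural to ask whether their additivity has to be assumed at all. For the associative product, the model result is Martindale's theorem on multiplicative bijections of rings with suitable idempotents \cite{Martindale}. For the Jordan product, Hakeda and Sait\^o \cite{HakedaSaito} asked whether a bijective, $*$-preserving, Jordan multiplicative map defined on a unital $C^*$-algebra must be additive. They observed that $z\mapsto z|z|$ is a counterexample on $\CC$, and gave a positive answer for algebras with a system of $n\times n$ matrix units, $n\ge2$; see also \cite{Hakeda} for $AW^*$-algebras. Later results cover standard operator algebras, nest algebras, self-adjoint operators and abstract Jordan algebras \cite{Molnar,Lu,AnHou,Ji}. These theorems concern bijections, and they depend on the presence of nontrivial idempotents.

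For matrices, bijectivity turned out to be unnecessary. Self-maps were classified in \cite{GT}, and Gogi\'c, Kazalicki and Toma\v{s}evi\'c \cite{GKT} then allowed arbitrary codomains. Let us call a Jordan ring $\cA$ \emph{rigid} if $\phi-\phi(0)$ is additive for every Jordan multiplicative map $\phi$ from $\cA$ into a $2$-torsion-free Jordan ring. The main theorem of \cite{GKT} says that $M_n(\FF)^+$ is rigid whenever $n\ge2$ and $\FF$ is a field of characteristic different from $2$.

In this paper we determine all rigid unital operator algebras, in both the associative and the Jordan sense. A \emph{character} of a real or complex Jordan algebra is a nonzero linear Jordan homomorphism into the ground field. For a $C^*$-algebra this is the usual notion. If $\chi$ is a character, then $x\mapsto\chi(x)^2$ is Jordan multiplicative and not additive. We show that there is no other obstruction.

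\begin{theorem}[Main theorem]\label{thm:main}
Let $\cA$ be a unital JB-algebra or JB$^*$-algebra; for instance, $\cA=A_{\mathrm{sa}}$ or $\cA=A^+$ for a unital $C^*$-algebra $A$. Then $\cA$ is rigid if and only if it has no characters. In that case, the Jordan multiplicative maps from $\cA$ into a $2$-torsion-free Jordan ring $\JJ$ are exactly the maps
\[
\phi(x)=e+\psi(x),\qquad x\in\cA,
\]
where $e\in\JJ$ is an idempotent and $\psi:\cA\to\JJ$ is a Jordan ring homomorphism with $e\circ\psi(\cA)=0$.
\end{theorem}

The theorem applies to every simple unital $C^*$-algebra other than $\CC$. This includes the Jiang--Su algebra and the reduced $C^*$-algebra of the free group on two generators, whose only idempotents are $0$ and $1$. To our knowledge, additivity was not known for these algebras even for bijections. The theorem also applies to nonsimple algebras in which no two orthogonal positive elements are both full. An example is the algebra of continuous endomorphisms of a nontrivial complex vector bundle of rank two over $S^4$.

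We deduce Theorem~\ref{thm:main} from a more precise statement, which has no hypothesis on characters.

\begin{theorem}\label{thm:structure}
Let $\cA$ be a unital real Jordan--Banach algebra, and let $\cB$ be a subalgebra which contains the unit and is a JB-algebra in some norm. Let $\cI$ be the common kernel of the characters of $\cB$, with $\cI:=\cB$ if there are none. Let $\cN$ be the ideal of $\cA$ generated algebraically by the elements
\[
(h-\varepsilon1)_+,\qquad 0\le h\in\cI,\quad\varepsilon>0.
\]
Then every Jordan multiplicative map $\phi$ from $\cA$ into a $2$-torsion-free Jordan ring satisfies
\begin{equation}\label{eq:affine}
\phi(x+u+v)+\phi(x)=\phi(x+u)+\phi(x+v),\qquad x\in\cA,\quad u,v\in\cN.
\end{equation}
In particular, if $\cB$ has no characters, then $\cA$ is rigid.
\end{theorem}

For $\cA=A^+$ and $\cB=A_{\mathrm{sa}}$, the ideal $\cN$ is dense in the closed commutator ideal of $A$; its generators are those familiar from the Pedersen ideal. The increment $\phi(x+u)-\phi(x)$ may depend on the coset $x+\cN$, as the maps $x\mapsto\chi(x)x$ show.

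Theorems~\ref{thm:main} and~\ref{thm:structure} are proved in Section~\ref{sec:proof}. From \cite{GKT} we borrow the general plan of first finding one additive relation and then moving it around with multiplication operators. There, the relation comes from the Peirce decomposition, and it is moved by means of the theorem that multiplication operators generate all linear endomorphisms of $M_n(\FF)$ \cite{GKTsemigroup}. Neither tool is available here. In place of idempotents we use algebras of compactly supported functions with values in the symmetric $2\times2$ matrices, in the spirit of Glimm's lemma. On these algebras, the identity $U_aL_{a^{-1}}=L_a$ forces $\phi$ to satisfy Jensen's equation in an open set of directions, and this produces the initial relation. We then study the set $V(u)$ of directions in which $x\mapsto\phi(x+u)-\phi(x)$ is periodic. For suitable $u$ this set turns out to be an ideal of $\cA$, and an orthogonal lifting argument shows that it contains $\cN$.

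Section~\ref{sec:applications} contains two applications. The first answers the question of Hakeda and Sait\^o for every unital $C^*$-algebra.

\begin{theorem}\label{thm:bijective}
For a unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ has no nonzero commutative ideal.
\item Every Jordan multiplicative bijection from $A^+$ onto a $2$-torsion-free Jordan ring is additive.
\item Every $*$-preserving Jordan multiplicative bijection of $A^+$ onto itself is additive.
\end{enumerate}
\end{theorem}

The second shows that, for operator algebra codomains, the product determines the linear and metric structure as well.

\begin{theorem}\label{thm:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\cB$ be a unital JB-algebra without characters. If $\phi$ is a Jordan multiplicative map from $\cB$ into a JB-algebra, then $\phi-\phi(0)$ is a linear contractive Jordan homomorphism.
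\item Let $A$ be a unital $C^*$-algebra without characters, and let $\phi$ be a $*$-preserving Jordan multiplicative map from $A$ into a $C^*$-algebra. Then $\phi=e+\theta+\eta$, where $\theta$ is a linear and $\eta$ a conjugate-linear Jordan $*$-homomorphism, and $e$, $\theta(1)$, $\eta(1)$ are pairwise orthogonal projections.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $\cA$ be a unital Jordan algebra over $\ZZ[1/2]$. For $a,b\in\cA$, put
\[
L_ax:=a\circ x,\qquad U_{a,b}:=L_aL_b+L_bL_a-L_{a\circ b},\qquad U_a:=U_{a,a}.
\]
The expression $U_{a,b}$ is symmetric and biadditive in $(a,b)$, and $U_{1,b}=L_b$. In $A^+$ we have $U_{a,b}x=(axb+bxa)/2$. We need two linearizations of the Jordan identity and the linearized fundamental formula:
\begin{gather}
[L_{a^2},L_b]=2[L_a,L_{a\circ b}],\label{eq:J1}\\
L_{(a\circ b)\circ c}+L_aL_cL_b+L_bL_cL_a=L_{a\circ b}L_c+L_{b\circ c}L_a+L_{c\circ a}L_b,\label{eq:J2}\\
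U_{U_ca,U_cb}=U_cU_{a,b}U_c.\label{eq:fundamental}
\end{gather}
An element $a$ is \emph{invertible}, with inverse $b=a^{-1}$, if $a\circ b=1$ and $a^2\circ b=a$. In that case
\begin{equation}\label{eq:inverse}
U_a^{-1}=U_{a^{-1}},\qquad U_aL_{a^{-1}}=L_a.
\end{equation}
These facts can be found in \cite[Chapter~I]{Jacobson} and \cite[Part~II, Chapters~1, 5 and~6]{McCrimmon}. Ideals are not assumed to be closed unless this is stated.

\begin{remark}\label{rem:reduction}
Let $\phi:\cA\to\JJ$ be Jordan multiplicative, with $\JJ$ $2$-torsion-free. By \cite[Lemma~2.4]{GKT}, $\JJ$ embeds in the Jordan algebra $\JJ\otimes\ZZ[1/2]$. The $\ZZ[1/2]$-span of $\phi(\cA)$ is a subalgebra with unit $\phi(1)$. To prove additive relations for $\phi$, we may therefore assume that $\JJ$ is a unital Jordan algebra over $\ZZ[1/2]$ and that $\phi(1)=1$. We call such a map \emph{normalized}. We do not assume that $\phi(0)=0$.
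\end{remark}

The following observation is the source of all additive relations in this paper.

\begin{lemma}\label{lem:quadratic}
Let $\phi:\cA\to\JJ$ be a normalized Jordan multiplicative map. If $a\in\cA$ is invertible and $L_{a^{-1}}$ is surjective, then $\phi(U_ax)=U_{\phi(a)}\phi(x)$ for all $x\in\cA$. Equivalently,
\begin{equation}\label{eq:jensen}
\phi(U_ax)+\phi(L_{a^2}x)=2\phi(L_a^2x),\qquad x\in\cA.
\end{equation}
\end{lemma}

\begin{proof}
The equations that define the inverse involve only products. Hence $\phi(a)$ is invertible, with inverse $\phi(a^{-1})$. Write $x=a^{-1}\circ y$. Using \eqref{eq:inverse} in $\cA$ and then in $\JJ$, we get
\[
\phi(U_ax)=\phi(a\circ y)=L_{\phi(a)}\phi(y)=U_{\phi(a)}L_{\phi(a^{-1})}\phi(y)=U_{\phi(a)}\phi(x).\qedhere
\]
\end{proof}

Let $H_2$ be the Jordan algebra of real symmetric $2\times2$ matrices, and put
\[
\sigma:=E_{12}+E_{21},\qquad\tau:=E_{11}-E_{22}.
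\]
Thus $\sigma^2=\tau^2=I_2$ and $\sigma\circ\tau=0$. For a locally compact Hausdorff space $X$, let $C_c(X,H_2)$ be the algebra of continuous compactly supported functions $X\to H_2$, with the supremum norm, and let
\[
\cC(X):=\RR1\oplus C_c(X,H_2)
\]
be its unitization. We regard $\cC(X)$ as the algebra of continuous $H_2$-valued functions on $X\cup\{\infty\}$ which are equal to a constant scalar matrix near $\infty$. It is closed under pointwise continuous functional calculus. If $a\in\cC(X)$ is \emph{positive definite}, meaning positive definite at every point, then $L_a$ is invertible at every point and hence bijective on $\cC(X)$. So Lemma~\ref{lem:quadratic} applies to all such $a$. A \emph{cutoff} is a continuous compactly supported function $X\to[0,1]$.

A \emph{Jordan--Banach algebra} is a real Jordan algebra with a complete norm such that $\|x\circ y\|\le\|x\|\|y\|$. It is a \emph{JB-algebra} if also $\|x^2\|=\|x\|^2$ and $\|x^2\|\le\|x^2+y^2\|$. A JB$^*$-algebra is a Jordan--Banach algebra which is the complexification of its self-adjoint part, and this part is a JB-algebra. Besides the continuous functional calculus, we use the following facts from \cite[Chapters~3, 4 and~7]{HOS}.
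\begin{itemize}
\item The quotient of a JB-algebra by a closed ideal is a JB-algebra, and the characters of an associative JB-algebra separate its points.
\item The bidual of a JB-algebra is a JB-algebra with separately weak$^*$ continuous product. For $k\ge0$, the roots $k^{1/n}$ converge weak$^*$ to an idempotent of the bidual, the \emph{range projection} of $k$.
\item (Shirshov--Cohn theorem, \cite[Theorem~7.2.5]{HOS}.) A JB-algebra generated by two elements and the unit is isometrically isomorphic to a Jordan algebra of self-adjoint operators on a Hilbert space. This space can be taken separable.
\end{itemize}

By a \emph{cone} in a JB-algebra $\cB$ we mean a continuous linear Jordan homomorphism $C_0((0,1],H_2)\to\cB$. The next lemma is a Jordan version of a standard $C^*$-algebra construction, going back to Glimm; compare \cite{Loring}.

\begin{lemma}\label{lem:cone}
Let $\cB$ be a unital JB-algebra, and let $\cP$ be a closed ideal such that $\cB/\cP$ is not associative. Let $0\le k\in\cB$ satisfy $1-k\in\cP$. Then there is a cone $\pi$ in $\cB$ such that
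\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi(C_c((0,1],H_2))\not\subseteq\cP$;
\item if $y\in\cB$ and $k^{1/n}\circ y=0$ for all $n\ge1$, then $y\circ\pi(u)=0$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linearizing the identity $h^2\circ z=h\circ(h\circ z)$ gives
\[
2(x\circ y)\circ z=x\circ(y\circ z)+y\circ(x\circ z).
\]
Interchanging $x$ and $z$ and subtracting gives associativity. Hence there are $\bar h,\bar z\in\cB/\cP$ for which this identity fails. Represent them as self-adjoint operators on a separable Hilbert space. These operators do not commute.

For some $\lambda\in\RR$ we have $(\bar h-\lambda)_+\bar z(\bar h-\lambda)_-\ne0$. Otherwise $\bar z$ would commute with the spectral projection of $\bar h$ for $(\lambda,\infty)$ whenever $\lambda$ is not an eigenvalue, and so it would commute with $\bar h$. After translating $\bar h$, we may assume that $\lambda=0$. The operator $\bar h_+\bar z\bar h_-$ and its adjoint have orthogonal ranges, so
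\begin{equation}\label{eq:nonzero}
U_{\bar h_+,\bar h_-}\bar z\ne0.
\end{equation}

Since $U_k$ induces the identity on $\cB/\cP$, we can lift $\bar h,\bar z$ to elements $h,z\in U_k\cB$. Let $\cD$ be the closed subalgebra generated by $h$ and $z$, and represent it by self-adjoint operators. Put $w:=h_+zh_-$. Then $w^2=0$, and after scaling $z$ we may assume that $\|w\|\le1$. If $w=v|w|$ is the polar decomposition, then $v^2=0$, and the rules
\[
gE_{11}\mapsto vg(|w|)v^*,\qquad gE_{12}\mapsto vg(|w|),\qquad gE_{21}\mapsto g(|w|)v^*,\qquad gE_{22}\mapsto g(|w|)
\]
define a $*$-homomorphism $\pi$ on $C_0((0,1],M_2(\CC))$. Writing $t$ for the coordinate function, we have
\[
\pi(t\sigma)=w+w^*=2U_{h_+,h_-}z,\qquad
\pi(t^2\tau)=ww^*-w^*w=U_{h_+}U_z(h_-^2)-U_{h_-}U_z(h_+^2).
\]
Both elements lie in $\cD$. By the Stone--Weierstrass theorem, $t\sigma$ and $t^2\tau$ generate the JB-algebra $C_0((0,1],H_2)$. Thus $\pi$ restricts to a cone in $\cD$. By \eqref{eq:nonzero}, $\pi(t\sigma)\notin\cP$, and (a) follows by density.

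Let $r\in\cB^{**}$ be the range projection of $k$. Then $U_k\cB$, and hence $\cD$, lies in the Peirce $1$-space of $r$. If $y$ is as in (b), then $r\circ y=0$. The Peirce $0$- and $1$-spaces annihilate each other, so $y\circ\cD=0$.
\end{proof}

The last lemma of this section allows us to work with nonclosed ideals.

\begin{lemma}\label{lem:dense}
Let $\cA$, $\cB$ and $\cN$ be as in Theorem~\ref{thm:structure}. Let $\cV$ be an ideal of $\cA$, and let $\cP$ be the closure of $\cV\cap\cB$ in the JB-norm of $\cB$. If $\cB/\cP$ is associative, then $\cN\subseteq\cV$.
\end{lemma}

\begin{proof}
The characters of $\cB/\cP$ separate its points, so $\cI\subseteq\cP$. Let $z=(h-\varepsilon1)_+$ be a generator of $\cN$, and put $e:=\min(h/\varepsilon,1)\in\cI$. Then $U_{1-e}z=0$. Choose $v\in\cV\cap\cB$ with $\|e-v\|<1$ in $\cB$. The element $c:=1-e+v$ is invertible, and $U_cz\equiv U_{1-e}z=0$ modulo $\cV$. Hence $z=U_{c^{-1}}U_cz\in\cV$.
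\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with one additive relation in $\cC(X)$. It plays the role of \cite[Proposition~3.1]{GKT}, but the elements $p$ and $q$ below need not be idempotents.

\begin{proposition}\label{prop:corner}
Let $\phi:\cC(X)\to\JJ$ be a normalized Jordan multiplicative map, let $\rho$ be a cutoff, and put $p:=\rho E_{11}$ and $q:=\rho E_{22}$. Then
\begin{equation}\label{eq:corner}
\phi(1-p)+\phi(1-q)-\phi(1-p-q)=1.
\end{equation}
\end{proposition}

\begin{proof}
Choose a cutoff $\omega$ equal to $1$ on $\supp\rho$. Let $K:=\supp\omega$, and let $\cC_K$ be the algebra of functions in $C_c(X,H_2)$ that vanish outside $K$.

\smallskip
\emph{Step 1: Jensen's equation in an open set of directions.}
Call a pair $(y,u)$ of elements of $\cC(X)$ \emph{balanced} if $\phi(y+u)+\phi(y-u)=2\phi(y)$. If $a\in\cC(X)$ is positive definite, then by \eqref{eq:jensen} all pairs
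\begin{equation}\label{eq:balanced}
\bigl(L_a^2x,\ (L_{a^2}-L_a^2)x\bigr),\qquad x\in\cC(X),
\end{equation}
are balanced. By Lemma~\ref{lem:quadratic}, if $(y,u)$ is balanced and $c$ is positive definite, then $(U_cy,U_cu)$ is balanced.

Choose cutoffs $\kappa$ and $\kappa'$ with $\kappa=1$ on $K$ and $\kappa'=1$ on $\supp\kappa$. Let $d:=\diag(1,-2)$, so that $\det d<0$ and $\tr d^{-1}=1/2$. There is $\delta>0$ such that, whenever $y\in1+\cC_K$ and $z\in\cC_K$ satisfy $\|y-1\|<\delta$ and $\|z\|<\delta$, the function $v:=d+z$ on $X$ satisfies
\[
\det v<0,\qquad\beta:=\tfrac12\tr(v^{-1}y)>\tfrac18
\]
at every point. We claim that $(y,\kappa v/8)$ is then balanced.

The function $s:=v|v|^{-1}$ is traceless and $s^2=I_2$. Write $s=\alpha_1\sigma+\alpha_2\tau$, and put $s':=\alpha_2\sigma-\alpha_1\tau$. Then $(s')^2=I_2$ and $s\circ s'=0$. Define
\[
\lambda:=\Bigl(\frac{\kappa}{8\beta}\Bigr)^{1/2},\qquad a:=1+\lambda s',\qquad c:=1+\kappa'\bigl(|v|^{1/2}-I_2\bigr).
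\]
Since $0\le\lambda<1$, both $a$ and $c$ are positive definite elements of $\cC(X)$. At each point of $X$, the operator $L_a$ fixes $s$ and preserves the span of $I_2$ and $s'$. Moreover,
\[
(L_{a^2}-L_a^2)x=\lambda^2(\id-L_{s'}^2)x=\tfrac12\lambda^2\tr(sx)\,s.
\]
Take $x:=L_a^{-2}U_{c^{-1}}y$. It has the same $s$-coordinate as $U_{c^{-1}}y$. On $\supp\kappa$ we have $c=|v|^{1/2}$, so there $U_cs=v$ and
\[
\tfrac12\tr(sx)=\tfrac12\tr(sc^{-1}yc^{-1})=\tfrac12\tr(v^{-1}y)=\beta.
\]
The pair \eqref{eq:balanced} is therefore $(U_{c^{-1}}y,\kappa s/8)$. Applying $U_c$ proves the claim.

\smallskip
\emph{Step 2: linearization near the unit.}
Put $g:=\kappa d/8$. Since $\kappa=1$ on $K$, Step~1 says that $(y,g+z)$ is balanced whenever $y-1$ and $z$ are small elements of $\cC_K$. For small $u_1,u_2\in\cC_K$, take $y=1+u_1+u_2$ and $z=u_1-u_2$. This gives
\[
\phi(1+g+2u_1)+\phi(1-g+2u_2)=2\phi(1+u_1+u_2).
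\]
The left-hand side is a function of $u_1$ plus a function of $u_2$. Consequently,
\[
\phi(1+u_1+u_2)+\phi(1)=\phi(1+u_1)+\phi(1+u_2).
\]
It follows that $\nu(u):=2^n\bigl(\phi(1+2^{-n}u)-1\bigr)$ is independent of $n$ for large $n$, and defines an additive map $\nu:\cC_K\to\JJ$ with $\phi(1+u)=1+\nu(u)$ for small $u$. Applying $\phi$ to $(1+u_1)\circ(1+u_2)$ gives $\nu(u_1\circ u_2)=\nu(u_1)\circ\nu(u_2)$ for small $u_1,u_2$. By scaling, this holds for all $u_1,u_2\in\cC_K$. Hence the set
\[
Z:=\{1+u:\ u\in\cC_K,\ \phi(1+u)=1+\nu(u)\}
\]
is closed under products. The iterated square roots of a positive definite element of $1+\cC_K$ stay in $1+\cC_K$ and converge uniformly to $1$. Thus $Z$ contains every such element.

\smallskip
\emph{Step 3: reaching singular elements.}
Define elements of $1+\cC_K$ by
\[
a:=1+\tfrac12\omega\sigma,\qquad b_\pm:=\bigl(1-\tfrac12\rho\bigr)a^{-1}\mp\tfrac12\rho\tau.
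\]
Since $\sigma\circ\tau=0$, we have $a\circ b_+=1-p$ and $a\circ b_-=1-q$. The element $a$ is positive definite, and so are $b_\pm$. Indeed, $b_\pm=a^{-1}$ where $\rho=0$. Elsewhere $a^{-1}=\frac43I_2-\frac23\sigma$, so $\tr b_\pm>0$ and
\[
\det b_\pm=\tfrac43\bigl(1-\tfrac12\rho\bigr)^2-\tfrac14\rho^2>0.
\]
Therefore $1-p$ and $1-q$ belong to $Z$, and so does $(1-p)\circ(1-q)=1-p-q$. Now \eqref{eq:corner} follows from the additivity of $\nu$.
\end{proof}

From now until the proof of Theorem~\ref{thm:structure} is complete, $\cA$ is a unital Jordan--Banach algebra and $\phi:\cA\to\JJ$ is a normalized Jordan multiplicative map. For $x,u,v\in\cA$, put
\begin{gather*}
\Delta(x;u,v):=\phi(x+u+v)-\phi(x+u)-\phi(x+v)+\phi(x),\\
V(u):=\{v\in\cA:\ \Delta(x;u,v)=0\text{ for all }x\in\cA\}.
\end{gather*}
The set $V(u)$ consists of the periods of $x\mapsto\phi(x+u)-\phi(x)$, so it is an additive subgroup of $\cA$. Also, $v\in V(u)$ if and only if $u\in V(v)$.

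Call a linear operator $T$ on $\cA$ \emph{admissible} if $\phi(Tx)=\widehat T\phi(x)$ for all $x$, for some additive map $\widehat T:\JJ\to\JJ$. Every $L_a$ is admissible, and so is every product of admissible operators. For admissible $T$ we have
\begin{equation}\label{eq:push}
\Delta(Tx;Tu,Tv)=\widehat T\Delta(x;u,v).
\end{equation}
In particular,
\begin{equation}\label{eq:transport}
TV(u)\subseteq V(Tu)\qquad\text{if $T$ is admissible and surjective.}
\end{equation}

\begin{lemma}\label{lem:transport}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a neighbourhood $\Omega$ of $1$, consisting of invertible elements, such that $U_{a,b}$ is admissible for all $a\in\Omega$ and $b\in\cA$.
\item If $u,w\in\cA$ and $U_wu=0$, then $U_{a,b}U_wV(u)\subseteq V(u)$ for all $a,b\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a$ is close to $1$, then the binomial series gives an invertible $c$ such that $a=c^2$ and $\|c^{-1}-1\|<1$. The operator $L_{c^{-1}}$ is then invertible, so $U_c$ is admissible by Lemma~\ref{lem:quadratic}. By \eqref{eq:fundamental},
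\[
U_{a,b}=U_cL_{b'}U_c,\qquad\text{where }b':=U_{c^{-1}}b.
\]

(b) For all $c$ close to $1$ and all small real $t$, the operator
\[
T:=\id-t^2U_cU_w=U_cU_{c^{-1}+tw,\,c^{-1}-tw}
\]
is invertible, and it is admissible by (a). Since $Tu=u$, \eqref{eq:transport} gives
\[
t^2U_cU_wv=v-Tv\in V(u),\qquad v\in V(u).
\]
Fix such a $t\ne0$. The identity $2U_{a,b}=U_{1+a+b}-U_{1+a}-U_{1+b}+U_1$ shows that $2t^2U_{a,b}U_wv\in V(u)$ for all small $a$ and $b$. Every operator $U_{a,b}$ is an integer multiple of some $2t^2U_{a',b'}$ with $a'$ and $b'$ small, and (b) follows.
\end{proof}

In the next two propositions, $\pi:C_c(X,H_2)\to\cA$ is a linear Jordan homomorphism. We extend it unitally to $\cC(X)$, and in the proofs we write $u$ for $\pi(u)$. The first proposition converts \eqref{eq:corner} into relations that hold at every point of $\cA$.

\begin{proposition}\label{prop:local}
For all $u,v\in C_c(X,H_2)$ we have $\pi(v)\in V(\pi(u))$.
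\end{proposition}

\begin{proof}
Let $f,g\in C_c(X,\RR)$. Choose a cutoff $\rho$ equal to $1$ on both supports, and put $p:=\rho E_{11}$ and $q:=\rho E_{22}$. Then
\[
(1-p)\circ fE_{11}=0,\qquad(1-q)\circ gE_{22}=0,\qquad(1-p-q)\circ fE_{11}=0.
\]
Since $\Delta$ vanishes when one of its last two arguments is zero, \eqref{eq:push} shows that each of $\phi(1-p)$, $\phi(1-q)$ and $\phi(1-p-q)$ annihilates $\Delta(x;fE_{11},gE_{22})$, for every $x\in\cA$. By Proposition~\ref{prop:corner}, so does the unit of $\JJ$. Hence
\[
gE_{22}\in V(fE_{11}).
\]

We have $U_q(fE_{11})=0$ and $U_q(gE_{22})=gE_{22}$. By Lemma~\ref{lem:transport}(b), $V(fE_{11})$ also contains
\[
U_{\rho\sigma}(gE_{22})=gE_{11}\qquad\text{and}\qquad U_{1,2\rho\sigma}(gE_{22})=g\sigma.
\]
As $g$ was arbitrary, every $v\in C_c(X,H_2)$ lies in $V(fE_{11})$. Composing $\pi$ with conjugation by a constant orthogonal matrix, we may replace $E_{11}$ by any rank-one projection $E\in H_2$. Thus $fE\in V(v)$ for all $f$ and $E$. Three rank-one projections form a basis of $H_2$, so $u\in V(v)$.
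\end{proof}

\begin{proposition}\label{prop:ideal}
If $f\in C_c(X,\RR)$ and $m:=\pi(f\sigma)$, then $V(m)$ is an ideal of $\cA$.
\end{proposition}

\begin{proof}
Choose cutoffs $\rho$ and $\omega$ with $\rho=1$ on $\supp f$ and $\omega=1$ on $\supp\rho$. Put $p:=\rho E_{11}$ and $q:=\rho E_{22}$. Then
\begin{equation}\label{eq:kill}
U_{1-p}m=U_{1-q}m=U_{1-p-q}m=0.
\end{equation}
By bilinearity,
\[
\id=U_{1-p}+U_{1-q}-U_{1-p-q}+2U_{p,q}.
\]
Let $v\in V(m)$ and $a\in\cA$. Apply this identity to $v$, and then apply $L_a=U_{1,a}$. The first three terms belong to $V(m)$, by \eqref{eq:kill} and Lemma~\ref{lem:transport}(b). It remains to prove that
\[
a\circ y\in V(m),\qquad\text{where }y:=U_{p,q}v.
\]

Put $e:=\omega I_2$. By Proposition~\ref{prop:local}, $\omega E_{11}$ and $\omega E_{22}$ belong to $V(m)$. Since
\[
e=U_{1-q}(\omega E_{11})+U_{1-p}(\omega E_{22}),
\]
Lemma~\ref{lem:transport}(b) gives $U_{a,y}e\in V(m)$. As $U_{a,y}1=a\circ y$, it suffices to show that $U_{a,y}k=0$, where $k:=1-e$.

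Let $b$ be either $k$ or $k^{1/2}$. In $\cC(X)$, the square root of each of $p$, $q$, $b$ has zero product with the other two elements. By \eqref{eq:J1}, the operators $L_p$, $L_q$, $L_b$ commute on $\cA$. Hence $U_{p,q}=2L_pL_q$, and \eqref{eq:J2} reduces to $2L_bL_pL_q=0$. Therefore
\[
k\circ y=k^{1/2}\circ y=0.
\]
A second application of \eqref{eq:J1} gives $[L_k,L_y]=0$. Finally,
\[
U_{a,y}k=a\circ(y\circ k)+[L_y,L_k]a=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Remark~\ref{rem:reduction}, we may assume that $\phi$ is normalized. We must show that $\cN\subseteq V(u)$ for every $u\in\cN$.

First let $m=\pi(f\sigma)$, where $\pi$ is a cone in $\cB$ and $f\in C_c((0,1],\RR)$. We claim that
\begin{equation}\label{eq:claim}
\cN\subseteq V(m).
\end{equation}
By Proposition~\ref{prop:ideal}, $V(m)$ is an ideal. Let $\cP$ be the closure of $V(m)\cap\cB$ in $\cB$. By Lemma~\ref{lem:dense}, it is enough to prove that $\cB/\cP$ is associative. Suppose that it is not.

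Choose $\delta\in(0,1)$ with $\supp f\subseteq(\delta,1]$, and a cutoff $\kappa$ on $(0,1]$ equal to $1$ on $[\delta,1]$. Put $k:=1-\pi(\kappa I_2)\ge0$. Proposition~\ref{prop:local} gives $1-k\in\cP$, so Lemma~\ref{lem:cone} provides a cone $\pi'$ for $\cP$ and $k$. If $u\in C_c((\delta,1],H_2)$, then $k^{1/n}\circ\pi(u)=0$ for all $n$. By Lemma~\ref{lem:cone}(b), $\pi(u)$ annihilates the range of $\pi'$. Hence $(u,u')\mapsto\pi(u)+\pi'(u')$ is a Jordan homomorphism on
\[
C_c((\delta,1],H_2)\oplus C_c((0,1],H_2)=C_c(X,H_2),\qquad X:=(\delta,1]\sqcup(0,1].
\]
Its range contains $m$. Applying Proposition~\ref{prop:local} to this homomorphism, we obtain
\[
\pi'(C_c((0,1],H_2))\subseteq V(m)\cap\cB\subseteq\cP.
\]
This contradicts Lemma~\ref{lem:cone}(a), and proves \eqref{eq:claim}.

Now consider the additive subgroup
\[
\cW:=\{u\in\cA:\ \cN\subseteq V(u)\}=\bigcap_{v\in\cN}V(v).
\]
For $c\in\Omega$, the operator $U_c$ is admissible and bijective, and $U_c\cN=\cN$ by \eqref{eq:inverse}. Thus \eqref{eq:transport} gives $U_c\cW\subseteq\cW$. Since $4L_a=U_{1+a}-U_{1-a}$, the group $\cW$ is invariant under $L_a$ for all small $a$, and hence for all $a\in\cA$. So $\cW$ is an ideal.

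By \eqref{eq:claim}, $\cW$ contains $\pi(\rho\sigma)$ for every cone $\pi$ in $\cB$ and every cutoff $\rho$. If $u\in C_c((0,1],H_2)$ and $\rho=1$ on $\supp u$, then $u=u\circ(\rho\sigma)^2$. Therefore $\cW$ contains $\pi(C_c((0,1],H_2))$ for every cone $\pi$. By Lemma~\ref{lem:cone} with $k=1$, the quotient of $\cB$ by the closure of $\cW\cap\cB$ is associative. Lemma~\ref{lem:dense} now gives $\cN\subseteq\cW$, which is \eqref{eq:affine}.

If $\cB$ has no characters, then $1\in\cI$, and so $\cN=\cA$. In that case \eqref{eq:affine} with $x=0$ says that $\phi-\phi(0)$ is additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi$ is a character of $\cA$, then the Jordan multiplicative map $\phi(x):=\chi(x)^2$ satisfies $\phi(0)=0$ and $\phi(2\cdot1)\ne2\phi(1)$. Thus $\cA$ is not rigid.

Suppose that $\cA$ has no characters. Let $\cB:=\cA$ in the JB case, and let $\cB$ be the self-adjoint part of $\cA$ in the JB$^*$ case. A character of $\cB$ would extend linearly to a character of $\cA$, so $\cB$ has none. By Theorem~\ref{thm:structure}, $\cA$ is rigid.

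The form of $\phi$ now follows as in \cite{GKT}. Put $e:=\phi(0)$ and $\psi:=\phi-e$. From $0\circ x=0$ we get $e^2=e$ and $e\circ\psi(x)=0$. Hence
\[
\phi(x)\circ\phi(y)=e+\psi(x)\circ\psi(y),
\]
so the additive map $\psi$ preserves products. The same formula shows that every map of the stated form is Jordan multiplicative.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $A\ne\CC$ be a simple unital $C^*$-algebra. Every Jordan multiplicative map from $A^+$ into a $2$-torsion-free Jordan ring is either constant, or the sum of an idempotent constant and an injective Jordan ring homomorphism.
\end{corollary}

\begin{proof}
The algebra $A$ has no characters, so Theorem~\ref{thm:main} applies. Being unital, $A$ is simple as a ring. By Herstein's theorem \cite[Theorem~1]{HersteinSimple}, $A^+$ is then a simple Jordan ring. Hence the kernel of $\psi$ is $0$ or $A$.
\end{proof}

\section{Bijective maps and operator algebra codomains}\label{sec:applications}

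For bijections, additivity on a large ideal is enough. The passage from the ideal to the whole algebra uses the device of Martindale \cite{Martindale}. The counterexample in the converse direction is a localized version of the one given by Hakeda and Sait\^o \cite{HakedaSaito}.

\begin{proof}[Proof of Theorem~\ref{thm:bijective}]
(i)$\Rightarrow$(ii). Let $\phi$ be a bijection as in (ii). Choosing $x_0$ with $\phi(x_0)=0$, we find that $\phi(0)=\phi(0)\circ\phi(x_0)=0$. By Theorem~\ref{thm:structure}, applied to $\cA=A^+$ and $\cB=A_{\mathrm{sa}}$, the map $\phi$ is additive on $\cN$.

Given $x,y\in A$, choose $z$ with $\phi(z)=\phi(x)+\phi(y)$. For $u\in\cN$,
\[
\phi(u\circ z)=\phi(u\circ x)+\phi(u\circ y)=\phi(u\circ(x+y)).
\]
By injectivity, $d:=z-x-y$ satisfies $u\circ d=0$ for all $u\in\cN$, and by continuity for all $u\in\cI$. If $h\in\cI$, then $d$ anticommutes with both $h$ and $h^2$, which forces $h^2d=0$. These squares span the closed ideal $D:=\cI+i\cI$, the common kernel of the characters of $A$. Thus $d$ lies in the ideal $\{a\in A:Da=0\}$. This ideal meets $D$ trivially, so it embeds in the commutative algebra $A/D$. By (i) it is zero. Hence $z=x+y$, and $\phi$ is additive.

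(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that (i) fails. Then $A$ has a nonzero closed ideal of the form $C_0(Y)$. Each $x\in A$ acts on this ideal as multiplication by a bounded continuous function $\hat x$ on $Y$. The map $x\mapsto(x+C_0(Y),\hat x)$ is an injective $*$-homomorphism. For $k\in C_c(Y,\RR)$ with $k>-1$, define
\[
\phi_k(x):=x+\bigl(\hat x|\hat x|^k-\hat x\bigr),
\]
where $\hat x|\hat x|^k$ is taken to be $0$ at the zeros of $\hat x$. The function in parentheses is continuous and compactly supported, so it belongs to $C_0(Y)$. The map $\phi_k$ leaves $x+C_0(Y)$ unchanged and replaces $\hat x$ by $\hat x|\hat x|^k$. It therefore preserves Jordan products and adjoints, and it is bijective with inverse $\phi_{-k/(1+k)}$. If $k\ne0$, then $\phi_k(2\cdot1)\ne2\phi_k(1)$, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(a) By Theorem~\ref{thm:main}, $\psi:=\phi-\phi(0)$ is a Jordan ring homomorphism. It is linear over the rationals, and it is positive because it preserves squares. If $r>\|x\|$ is rational, then $-r\psi(1)\le\psi(x)\le r\psi(1)$. As $\psi(1)$ is an idempotent, $\|\psi(x)\|\le r$. Thus $\psi$ is contractive, and consequently real-linear.

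(b) Write $\phi=e+\psi$ as in Theorem~\ref{thm:main}. Then $\psi$ preserves adjoints, and by (a) it is real-linear on $A_{\mathrm{sa}}$. The elements $e$ and $p:=\psi(1)$ are orthogonal projections, and $\psi(x)=p\psi(x)p$ for all $x$. Put $s:=-i\psi(i1)$, so that $s=s^*$ and $s^2=p$. Applying $\psi$ to $U_{i1}x=-x$ gives $s\psi(x)s=\psi(x)$. Hence $s$ commutes with the range of $\psi$, and
\[
\psi(ix)=\psi(i1)\circ\psi(x)=is\psi(x),\qquad x\in A.
\]
The maps $\theta:=\frac12(p+s)\psi$ and $\eta:=\frac12(p-s)\psi$ have the required properties.
\end{proof}

\begin{remark}\label{rem:finite}
The closing remark of \cite{GKT} asks about rigidity of other finite-dimensional simple Jordan algebras. Every simple Euclidean Jordan algebra is a JB-algebra, and every finite-dimensional simple complex Jordan algebra is the complexification of one \cite[Chapter~VIII]{FarautKoranyi}. By Theorem~\ref{thm:structure}, all of these are rigid except $\RR$ and $\CC$. This includes the corresponding spin factors and Albert algebras. Our proof uses the real numbers, so it does not recover the theorem of \cite{GKT} over arbitrary fields.
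\end{remark}

\begin{remark}\label{rem:limits}
The character criterion has no purely algebraic counterpart. Suppose that $A$ is a unital algebra over $\ZZ[1/2]$ in which $x\circ y\ne0$ whenever $x,y\ne0$. Then the indicator function of $A\setminus\{0\}$ is a nonadditive Jordan multiplicative map into $\ZZ$ which vanishes at $0$. This happens for the complex Weyl algebra, as one sees from principal symbols. It also happens for every central division algebra of odd degree at least $3$, as one sees by taking reduced norms in $xy=-yx$. These algebras are simple and have no characters. We do not know whether Theorem~\ref{thm:main} holds for all unital complex Banach algebras, and we have not determined which nonunital $C^*$-algebras are rigid.
\end{remark}

\end{document}
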